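\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Sharp estimates for the canonical solution to the $\bar\partial$-equation on convex domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on every smoothly bounded convex domain in $\C^2$, the canonical solution to $\bar\partial u=f$ with bounded $f$ grows at most like $\sqrt{\log(1/\delta)}$, where $\delta$ is the distance to the boundary. This rate is attained. In particular, the uniform estimates for the canonical solution that are known on the ball and on the bidisc fail on a smooth convex domain.
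\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{Keywords. $\bar\partial$-equation, convex domain, infinite type, canonical solution, Green's function}
\footnotetext{Mathematics Subject Classification. Primary 32W05; Secondary 32A25, 32F17}

\section{Introduction}

This paper determines how large the canonical solution to the $\bar\partial$-equation can be on smoothly bounded convex domains in $\C^2$ when the datum is bounded. No condition is imposed on the type of the boundary, which may contain analytic discs. We write $\delta$ for the distance to the boundary.

\begin{theorem}\label{main}
Let $\Omega\subset\C^2$ be a bounded convex domain with $C^\infty$ boundary. There is a constant $C$, depending only on $\Omega$, such that for every bounded $\bar\partial$-closed $(0,1)$ form $f$, the canonical solution to $\bar\partial u=f$ satisfies
$$
|u(p)|\le C\|f\|_{L^\infty(\Omega)}\sqrt{\log\big(2+1/\delta(p)\big)},\qquad p\in\Omega .
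$$
\end{theorem}

The unbounded factor cannot be removed or made smaller.

\begin{theorem}\label{counter}
(i) There exist a bounded convex domain $\Omega\subset\C^2$ with $C^\infty$ boundary and a bounded $\bar\partial$-closed $(0,1)$ form $f$ whose canonical solution satisfies
$$
\limsup_{p\to b\Omega}\frac{|u(p)|}{\sqrt{\log(1/\delta(p))}}>0 .
$$
(ii) There exist a bounded convex domain $\Omega\subset\C^2$ with $C^\infty$ boundary, strongly convex except along one circle, and $v\in C(\bar\Omega)$ with $f:=\bar\partial v$ continuous on $\bar\Omega$, such that the canonical solution to $\bar\partial u=f$ is unbounded.
\end{theorem}

Here the canonical solution is the solution orthogonal to the Bergman space $A^2(\Omega)$. It exists by H\"ormander's theorem \cite{Ho}, and for bounded $f$ it is continuous in $\Omega$. It satisfies the uniform estimate $\|u\|_\infty\le C\|f\|_\infty$ on smooth strictly pseudoconvex domains (see Lieb and Range \cite{LR}), and on pseudoconvex domains of finite type in $\C^2$ (Fefferman and Kohn \cite{FK}, Chang, Nagel and Stein \cite{CNS}). On general pseudoconvex domains there may be no bounded solution at all, as shown by Sibony \cite{Sib} and Berndtsson \cite{Be93}. Du \cite{Du} has recently found such an example of finite type in $\C^3$.

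\medskip

At the opposite extreme from finite type lie the product domains. Landucci \cite{La} proved the uniform estimate for the canonical solution on the bidisc when the datum is differentiable. Dong, Pan and Zhang \cite{DPZ} proved it for continuous data on products of $C^2$ planar domains. Yuan \cite{Yu} and Li \cite{Li} treated bounded data, which answers a question of Kerzman \cite{Ke}. Since both the ball and the bidisc have the estimate, one may expect it on the convex domains in between.

\medskip

For convex domains of arbitrary type in $\C^2$, the earlier estimates of this kind concern solutions given by explicit integral formulas. Polking \cite{Po} obtained $L^p$ estimates for $1<p<\infty$, and Range \cite{Ra} obtained H\"older and BMO estimates. Uniform estimates were proved on particular classes of infinite type domains by Forn\ae ss, Lee and Zhang \cite{FLZ} and by Khanh \cite{Kh}. The canonical solution is known to satisfy $L^2$ Sobolev estimates, by Boas and Straube \cite{BS}. Dong, Li and Treuer \cite{DLT} gave sharp pointwise bounds for it on strictly convex domains and on the classical symmetric domains, with data measured in the Bergman metric. We know of no earlier logarithmic bound on general smooth convex domains in $\C^2$, nor of such a domain on which the canonical solution fails the uniform estimate. Whether \emph{some} bounded solution always exists \cite[Problem 3]{FKim} is a different question, which we do not address. Theorem \ref{counter} shows that the canonical solution cannot serve that purpose.

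\medskip

Our starting point is the method of \cite{DPZ} and of Barletta and Landucci \cite{BL}, in which the one dimensional canonical solution kernel is estimated through Green's function. Near a boundary point we replace $\Omega$ by a model $\{\Imag w>\phi(z)\}$. After a Fourier transform in $\Real w$, the problem at frequency $\tau$ is one dimensional with weight $e^{-2\tau\phi}$, and it resembles the problem on the slice $\{\tau\phi<1\}$. On a product domain the slice does not move with $\tau$. On a convex domain it shrinks, and the solution records the total variation of the gradient of Green's function along the way. A corner of exterior angle $\beta$ can turn this gradient by about $\beta$ in each dyadic range of $\tau$, but after about $\beta^{-2}$ such turns the same corner makes the gradient decay. Thus $N$ dyadic ranges produce a variation of size $\sqrt N$. The upper bound says that no convex weight does worse. The reduction to weighted problems in one variable, and their study through Schr\"odinger operators and the diamagnetic inequality, go back to Christ \cite{Ch} and Berndtsson \cite{Be92, Be93, Be96}. What is needed in addition are bounds that are uniform over all convex weights and hold in the multiplier norm in $\tau$.

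\medskip

Section 2 sets up the weighted kernels and their size estimates. Section 3 gains a logarithm in the estimate for the derivative of the kernel. Section 4 turns this gain into a multiplier estimate, from which Theorem \ref{main} is deduced in Section 5. Theorem \ref{counter} is proved in Section 6, which depends only on Section 2. Three lemmas on Green's function are proved in Appendices \ref{AppA} and \ref{AppB}.

Constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ are absolute, except in Section 5, where they depend on $\Omega$. Area elements are omitted from integrals.

\section{One dimensional canonical solution with a convex weight}

\subsection{Green's function}

Let $D\subset\C$ be a smoothly bounded convex domain and $\varphi$ a smooth convex function on $\C$. Denote discs by $B(\xi,r)$ and the real inner product by a dot. Put
$$
\varphi^\eta(\xi):=\varphi(\xi)-\varphi(\eta)-\nabla\varphi(\eta)\cdot(\xi-\eta),\qquad
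d(\eta):=\sup\{r:\varphi^\eta\le1\text{ on }B(\eta,r)\}.
$$
By convexity, $|\nabla\varphi^\eta|\le2/d(\eta)$ on $B(\eta,d(\eta)/2)$. If $d(\eta)<\infty$, then $|\nabla\varphi^\eta|\ge1/d(\eta)$ at some point of $bB(\eta,d(\eta))$. These two facts give
\begin{equation}\label{comp}
d(\eta)\le10\big(d(\xi)+|\xi-\eta|\big).
\end{equation}
If $\varphi\ge0$ and $\varphi(\eta)\le1$, then $|\nabla\varphi(\eta)|\le2/d(\eta)$, and so $\varphi\le4$ on $B(\eta,d(\eta))$.

Let $V:=\Delta\varphi$, and let $g(\xi,\eta)$ be the Dirichlet Green's function of $-\Delta+V$ on $D$, extended by zero. A \emph{subsolution} is a continuous function $v\ge0$ with $\Delta v\ge Vv$ in the sense of distributions. Thus $g(\cdot,\eta)$ is a subsolution on $\C\setminus\{\eta\}$.

\begin{lem}\label{green}
a) Let $v$ be a subsolution on $B(\xi,R)$. Suppose that $e:=\varphi-\ell-\lambda x_+\ge0$, where $\ell$ and $x$ are affine, $|\nabla x|=1$ and $\lambda>0$. Then
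\begin{equation}\label{wall}
v(\xi)\lesssim\frac1R\Big(\frac{1+e(\xi)}{\lambda}+|x(\xi)|\Big)\sup_{B(\xi,R)}v .
\end{equation}
For every $\varphi$, if $R\ge d(\xi)$, then
\begin{equation}\label{cauchy}
\sup_{B(\xi,d(\xi))}v\lesssim\frac{d(\xi)}R\sup_{B(\xi,R)}v .
\end{equation}
b) For $\xi\ne\eta$,
\begin{align}
g(\xi,\eta)&\lesssim1+\log^+\frac{\min\{d(\eta),\diam D\}}{|\xi-\eta|},\label{glog}\\
g(\xi,\eta)&\lesssim\frac1{|\xi-\eta|\,|\nabla\varphi^\eta(\xi)|}\le\frac1{\varphi^\eta(\xi)}.\label{gdecay}
\end{align}
\end{lem}

Let $\beta(p,\rho)$ be the largest angle between the gradients of $\varphi$ at two points of the set $\{\xi\in\bar B(p,\rho):|\nabla\varphi(\xi)|\ge1/\rho\}$. We put $\beta(p,\rho)=0$ if this set is empty. The next lemma expresses the decay of Green's function at a corner.

\begin{lem}\label{corner}
Suppose that $\varphi\ge0=\varphi(\zeta)$, that $1/2\le|p-\zeta|\le2$, that $\rho$ is less than a small absolute constant, and that the above set is not empty. Then $d(\zeta)\le3$ and
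$$
g(\xi,\zeta)\lesssim\rho^{\beta(p,\rho)/4\pi}\,d(\xi),\qquad\xi\in B(p,3\rho).
$$
\end{lem}

\begin{lem}\label{integral}
Suppose that $\varphi\ge0$. Let $v$ solve $\Delta v=Vv$ on $B(\xi_0,4r)$, with $0\le v\le P$ and $(1+\varphi+r|\nabla\varphi|)v\le Q$ there. Then
$$
\int_{B(\xi_0,r)}|\nabla\varphi|\Big(\frac vd\Big)^2\lesssim\frac{PQ}r .
$$
\end{lem}

\subsection{The kernels as Fourier multipliers}

Fix a smooth convex function $\phi$ on $\C$. We write $d_a$, $g_a$, $\beta_a$ for the objects attached to $\varphi=a\phi$. Note that $d_a/2\le d_{2a}\le d_a$. For $\tau>0$ let
$$
\D_\tau:=\partial_{\bar z}+\tau\phi_{\bar z},\qquad\D_\tau^*:=-\partial_z+\tau\phi_z .
$$
Let $G_\tau(\xi,\eta)$ be the Dirichlet Green's function of $\D_\tau\D_\tau^*$ on $D$. Then $S_\tau:=\D_\tau^*G_\tau$, with the derivative taken in $\xi$, is the kernel of the $L^2(D)$-minimal solution operator for $\D_\tau$. Let $K_\tau$ be the kernel of the orthogonal projection onto $\ker\D_\tau$. The function $e^{\tau\phi}\overline{K_\tau(\xi,\cdot)}$ is holomorphic, and for $W\in C_0^\infty(D)$,
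\begin{equation}\label{repro}
W(\xi)=\int K_\tau(\xi,\cdot)W+\int S_\tau(\xi,\cdot)\D_\tau W,\qquad\int K_\tau(\xi,\cdot)\D_\tau^*W=0 .
\end{equation}
Denote by $\nabla^\xi$ either of $\D_\tau,\D_\tau^*$ acting in $\xi$, and by $\nabla^\eta$ the complex conjugate of either one acting in $\eta$. Off the diagonal, $S$ has the form $\nabla^\xi G$ and $-K$ has the form $\nabla^\xi\nabla^\eta G$.

For $0<a\le b$ and a function $m$ of $\tau$, define
$$
\|m\|_{a,b}:=\inf\{\|\mu\|:\mu\text{ is a finite measure on }\mathbb R,\ \hat\mu=m\text{ on }[a,4b]\},\qquad\|m\|_a:=\|m\|_{a,2a}.
$$
This is a Banach algebra norm. It is invariant under conjugation and dominates the supremum on $[a,4b]$. Scaling and the Poisson kernel give
\begin{equation}\label{exp}
\|\tau\|_{a,b}\lesssim b,\qquad\|e^{-\tau\lambda}\|_{a,b}\le e^{-a\Real\lambda}\quad(\Real\lambda\ge0).
\end{equation}
Fix an even $\Psi\in C_0^\infty(-4,4)$ equal to $1$ on $[-1,1]$. The partition of unity formed from the differences of the functions $\Psi(\tau/a_i)$ shows that, for $a_0\le\dots\le a_n$,
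\begin{equation}\label{glue}
\|m\|_{a_0,a_n}\lesssim\sum_{i=1}^n\|m\|_{a_{i-1},a_i}.
\end{equation}
Subtracting an affine function from $\phi$ conjugates $\D_\tau$ and $\D_\tau^*$ by $e^{i\tau\ell}$, with $\ell$ real and affine. It therefore leaves the norms of all the kernels unchanged.

\begin{pro}\label{size}
Let $R:=|\xi-\eta|>0$ and $d_a':=\min\{d_a,R\}$. Suppose that $D$ contains $B(\xi,d_a'(\xi)/2)$ and $B(\eta,d_a'(\eta)/2)$. Then at $(\xi,\eta)$,
\begin{equation}\label{kernel}
\|G\|_{a,b}\lesssim g_a,\qquad\|\nabla^\xi G\|_{a,b}\lesssim\frac{g_a}{d_b'(\xi)},\qquad\|\nabla^\xi\nabla^\eta G\|_{a,b}\lesssim\frac{g_a}{d_b'(\xi)d_b'(\eta)},
\end{equation}
\begin{equation}\label{gsize}
g_a\lesssim L\,\frac{d_a'(\xi)d_a'(\eta)}{R^2},\qquad\text{where }L:=1+\log^+\frac{\min\{d_a(\xi),\diam D\}}R .
\end{equation}
In particular $\|S\|_a\lesssim L/R$ and $\|K\|_a\lesssim L/R^2$. If $a\phi^\eta(\xi)\ge2$, then also
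\begin{equation}\label{Sdecay}
\|S(\xi,\eta)\|_a\lesssim\frac{\log(2+aR|\nabla\phi^\eta(\xi)|)}{R\,a\phi^\eta(\xi)} .
\end{equation}
\end{pro}

\begin{proof}
With $\nabla^\perp\phi=(-\phi_y,\phi_x)$ we have $4\D_\tau\D_\tau^*=(i\nabla+\tau\nabla^\perp\phi)^2+\tau\Delta\phi$. Let $Z_t$ be Brownian motion started at $\xi$, with exit time $t_D$. The Feynman--Kac--It\^o formula \cite[\S15]{Si} reads
$$
\int G_\tau(\xi,\cdot)F=2\,\mathbb E\int_0^{t_D}e^{-\tau\Lambda_t}F(Z_t)\,dt,\qquad\Lambda_t:=\frac12\int_0^t\Delta\phi(Z_s)\,ds+i\int_0^t\nabla^\perp\phi(Z_s)\cdot dZ_s .
$$
The same formula with $a\Real\Lambda_t$ in place of $\tau\Lambda_t$ represents $4g_a$. Since $\Lambda_t$ does not depend on $\tau$, \eqref{exp} gives $\|G\|_{a,b}\le4g_a$.

Next suppose that $\D_\tau\D_\tau^*\alpha_\tau=0$ near $\bar B(\xi,r)$, where $r=d_b'(\xi)/8$. We may replace $\phi$ by $\phi^\xi$, so that $0\le b\phi\le1$ and $b|\nabla\phi|\le1/r$ on this disc. The function $\gamma:=e^{-\tau\phi}\alpha_\tau$ satisfies
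\begin{equation}\label{gamma}
\D_\tau^*\alpha_\tau=-e^{\tau\phi}\gamma_z,\qquad\Delta\gamma=-8\tau\phi_{\bar z}\gamma_z .
\end{equation}
Hence $\|\Delta\gamma\|_{a,b}\lesssim\|\nabla\gamma\|_{a,b}/r$. We use the interior estimate
\begin{equation}\label{interior}
\|\nabla\gamma(\xi')\|\lesssim\varrho^{-1}\sup_{B(\xi',\varrho)}\|\gamma\|+\varrho\sup_{B(\xi',\varrho)}\|\Delta\gamma\|,
\end{equation}
which by duality holds for functions with values in any Banach space. Take for $\varrho$ a small multiple of $r-|\xi'-\xi|$, and absorb the last term into $\sup_{\xi'}(r-|\xi'-\xi|)\|\nabla\gamma(\xi')\|$. This yields
$$
\|\nabla^\xi\alpha(\xi)\|_{a,b}\lesssim r^{-1}\sup_{B(\xi,r)}\|\alpha\|_{a,b}.
$$
Apply this to $G$ in $\xi$, and then to $\overline{\nabla^\xi G}$ in $\eta$. To get \eqref{kernel}, it remains to see that $g_a$ is comparable to $g_a(\xi,\eta)$ on the product of the two discs. With $\varphi=a\phi^\xi$, the function $v=e^{-\varphi}g_a(\cdot,\eta')$ solves $\Delta v+2\nabla\varphi\cdot\nabla v+|\nabla\varphi|^2v=0$, and $|\nabla\varphi|\le1/r$ on $B(\xi,4r)$. So Harnack's inequality \cite[Theorem 8.20]{GT} applies uniformly, and likewise in the other variable.

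By \eqref{glog} and \eqref{comp}, $g_a\lesssim L$ on $B(\xi,R/4)\times B(\eta,R/4)$. Using \eqref{cauchy} in each variable gives \eqref{gsize}.

For \eqref{Sdecay}, let $\varphi=a\phi^\eta$ and $m(r):=\min_{\bar B(\xi,r)}\varphi$. Then $m(R)=0$, while $m(r)\ge\varphi(\xi)/2$ for $r\le1/|\nabla\varphi(\xi)|$. So for some $r=2^{-j}R$ with $j\ge1$,
$$
m(r)-m(2r)\gtrsim\varphi(\xi)/\log(2+R|\nabla\varphi(\xi)|).
$$
By convexity $|\nabla\varphi|\ge(m(r)-m(2r))/3r$ on $B(\xi,r)$. Now use \eqref{gdecay} together with the bound $\|S(\xi,\eta)\|_a\lesssim r^{-1}\sup_{B(\xi,r)}g_a(\cdot,\eta)$, which follows from \eqref{kernel} and \eqref{cauchy}.
\end{proof}

\section{Derivative of the weighted canonical solution kernel}

In this section we assume that
\begin{equation}\label{normal}
|\zeta|=1,\qquad B(0,10)\subset D,\qquad\phi\ge0=\phi(\zeta).
\end{equation}
The function $s:=e^{\tau\phi}S_\tau(\cdot,\zeta)$ is holomorphic on $D\setminus\{\zeta\}$. The following estimate is better by a logarithm than what Proposition \ref{size} and Cauchy's estimate give.

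\begin{pro}\label{bloch}
Let $|p|\le1/10$ and $a\phi(p)\le1$. Suppose that $h:=d_a(p)$ is less than a small absolute constant. Then
$$
\|s'(p)\|_a\lesssim\frac1{h\log(1/h)} .
$$
\end{pro}

\begin{proof}
Write $\varphi=a\phi$ and drop the subscripts $a$ and $\tau$. Put $\rho:=\sqrt h$, $\beta:=\beta(p,\rho)$ and $\kappa:=\rho^{\beta/4\pi}$. At some point of $\bar B(p,h)$ we have $|\nabla\varphi|\ge1/2h\ge1/\rho$. After a rotation this gradient is parallel to the $x$-axis, and then
\begin{equation}\label{angle}
|\varphi_y|\le\beta|\nabla\varphi|+1/\rho\quad\text{on }B(p,\rho).
\end{equation}

Let $\alpha:=G(\cdot,\zeta)$, $U:=\D^*\alpha$ and $\tilde\alpha:=(\partial_y-\tau\phi_y)\alpha$. Let $W:=ie^{-\tau\phi}s'=(\partial_y+\tau\phi_y)U$. Away from $\zeta$ we have $\D W=0$. Since $\partial_y-\tau\phi_y$ commutes with $\D^*$, we also have $W=2\tau\phi_yU+\D^*\tilde\alpha$. Take a standard cutoff $\chi\in C_0^\infty(B(p,\rho))$ equal to $1$ on $B(p,\rho/2)$. Apply \eqref{repro} to $\chi W$ and integrate by parts:
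\begin{equation}\label{identity}
W(p)=2\int\chi K\tau\phi_yU+\int K\chi_z\tilde\alpha+\int U(-\partial_y+\tau\phi_y)(S\chi_{\bar z}),
\end{equation}
where $K=K(p,\cdot)$ and $S=S(p,\cdot)$.

Set $\Gamma_1:=g(\cdot,\zeta)/d$ and $\Gamma_2:=g(\cdot,p)/(hd)$. Proposition \ref{size}, Lemma \ref{corner} and \eqref{gdecay} give
$$
\|U\|\lesssim\Gamma_1\lesssim\kappa,\qquad\|\tilde\alpha\|\lesssim\Gamma_1+|\nabla\varphi|g(\cdot,\zeta)\lesssim1\qquad\text{on }B(p,3\rho).
$$
At a distance $R\ge h/4$ from $p$ we have $d\lesssim R$ by \eqref{comp}. There $g(\cdot,p)\lesssim h/R$, and
$$
\|K\|+R^{-1}\|S\|\lesssim\Gamma_2\lesssim R^{-2},\qquad\|\partial_yS\|\lesssim(1+R|\nabla\varphi|)\Gamma_2 .
$$
On $B(p,h/2)$ we have $\varphi\le4$ and $|\nabla\varphi|\le4/h$. The maximum principle for $e^{\tau\phi}\bar K$ gives $\|K\|\lesssim h^{-2}$ on this disc.

For $h/2\le R\le\rho$, cover the annulus $A_R:=\{R\le|\xi-p|\le2R\}$ by a bounded number of discs of radius $R/10$ centered in $A_R$. On the discs enlarged four times, convexity gives $\varphi\le1+3R|\nabla\varphi|$. By \eqref{gdecay}, Lemma \ref{integral} applies to $g(\cdot,\zeta)$ with $P\approx\kappa R$ and $Q\approx R$. Since $|\nabla\varphi|\le|\nabla\varphi^p|+2/h$, it applies to $g(\cdot,p)$ with $P\approx h/R$ and $Q\approx1$. The Cauchy--Schwarz inequality gives
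$$
\int_{A_R}|\nabla\varphi|\Gamma_1\Gamma_2\lesssim(\kappa R)^{1/2}(hR^2)^{-1/2}=\Big(\frac\kappa{hR}\Big)^{1/2}.
$$
Sum over dyadic $R$, add the contribution of $B(p,h/2)$, and use \eqref{angle}. The first term of \eqref{identity} then has norm $\lesssim\beta\sqrt\kappa/h+\rho^{-1}\log(1/h)$. The other two integrands are supported in $A_{\rho/2}$, and they contribute $\lesssim\rho^{-1}+(h\rho)^{-1/2}$. Hence
$$
\|s'(p)\|\lesssim h^{-1}\beta h^{\beta/16\pi}+h^{-3/4}.
$$
Finally, $\beta h^{\beta/16\pi}\lesssim1/\log(1/h)$ whatever the value of $\beta$.
\end{proof}

\section{Multiplier estimate for the canonical solution kernel}

Proposition \ref{size} and \eqref{glue} bound $\|S\|_{1,T}$ by a multiple of $\log T$. We now improve this to its square root.

\begin{theorem}\label{mult}
Let $D=B(0,10)$, and let $\phi$ be smooth and convex with $|\nabla\phi|\le1$. Then for $0<|\zeta|\le1$ and $T\ge2$,
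$$
\|S(0,\zeta)\|_{1,T}\lesssim\frac1{|\zeta|}\log\frac e{|\zeta|}\,\sqrt{\log T}.
$$
\end{theorem}

\begin{proof}
Let $L_0:=\log(e/|\zeta|)$ and $N:=\log T$, which we may assume large. Dilate by $1/|\zeta|$ and subtract an affine function from $\phi$. Then \eqref{normal} holds, $|\nabla\phi|\le2$ and $\log\diam D\lesssim L_0$. We must show that $\|S(0,\zeta)\|_{1,T}\lesssim L_0\sqrt N$. By \eqref{glue}, ranges of frequencies can be treated separately. Each range below is intersected with $[1,T]$.

Put $k:=\lceil\sqrt N\rceil$, and define $t_j\in(0,\infty]$ by $1/t_j=\max_{|\xi|\le2^{-j}}\phi^0(\xi)$. Then $t_j\gtrsim2^j$. Moreover $d_a(0)\ge2^{-j}$ for $a\le t_j$, and $d_a(0)\le2^{-j}$ for $a\ge t_j$.

\medskip
\emph{Step 1: low frequencies.} The points $t_0,t_1,\dots$ cut $[1,t_{2k}]$ into at most $2k+1$ intervals. On each of them $\min\{d_a(0),1\}$ varies by at most a factor $2$. By \eqref{kernel} and \eqref{gsize}, each interval contributes $O(L_0)$, however long it is.

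\medskip
\emph{Step 2: high frequencies.} Call $a$ \emph{flat} if $a\phi(0)\le1$ and $\beta_a(0,2^{-j})\le j^{-2/3}$ for all $j\ge k$. Small numbers are flat, and so is any number below a flat one. Let $\tau_*$ be the supremum of the flat numbers in $(0,T]$.

Let $N^3\tau_*\le a\le T$. Then $2\tau_*$ is not flat. So either $a\phi(0)\ge N^3/2$, or $\beta_a(0,2^{-j})>j^{-2/3}$ for some $j\ge k$. In the first case \eqref{Sdecay} gives $\|S(0,\zeta)\|_a\lesssim1/N$. In the second case Lemma \ref{corner} and \eqref{kernel} give $\|S(0,\zeta)\|_a\lesssim2^{-k^{1/3}/4\pi}\lesssim1/N$. Thus $[N^3\tau_*,T]$ contributes $O(1)$.

Put $b:=N^{-5}\tau_*$. The range $[b,N^3\tau_*]$ contributes $O(L_0\log N)$. Since $b\phi(0)\le1$, it remains to prove that
\begin{equation}\label{remain}
\|s(0)\|_{t_{2k},b}\lesssim\sqrt N\qquad\text{if }t_{2k}\le b .
\end{equation}

\medskip
\emph{Step 3: the slice is almost a half-plane.} Let $J$ be the largest index with $t_J\le b$, so that $2k\le J\lesssim N$. For $i\le J$ choose $\xi_i\in\bar B(0,2^{-i})$ with $t_i|\nabla\phi(\xi_i)|\ge2^{i-1}$. Rotate so that $\nabla\phi(\xi_J)$ points along the negative real axis. Since $\tau_*/2$ is flat, for $k\le j\le J$ every gradient of $\tau_*\phi/2$ of length at least $2^j$ in $\bar B(0,2^{-j})$ makes an angle at most $j^{-2/3}$ with this direction. We claim that
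\begin{equation}\label{sector}
b\phi\le4N^{-5}\quad\text{on }\{|\xi|\le2^{-j},\ |\arg\xi|\le\pi/2-j^{-2/3}\},\qquad k\le j\le J .
\end{equation}
Indeed, if $\tau_*\phi(\xi)/2>2$ at such a point, then $\tau_*\nabla\phi(\xi)\cdot\xi/2>1$ by convexity. The gradient of $\tau_*\phi/2$ at $\xi$ is then longer than $2^j$, and its direction forces $\nabla\phi(\xi)\cdot\xi\le0$. This is a contradiction.

For $0<p\le2^{-2k}$, the disc $B(p,p/2)$ lies in the sector with $j=k$. Hence $d_b(p)\ge p/2$. By \eqref{comp},
\begin{equation}\label{dp}
d_a(p)\approx p+d_a(0),\qquad t_{2k}\le a\le b .
\end{equation}
In particular, Proposition \ref{size} gives $\|s(2^{-2k})\|_{t_{2k},b}\lesssim1$. So we need to sum the norms of
$$
\Delta_j:=s(2^{-j})-s(2^{-j-1}),\qquad j\ge2k .
$$
For $2k\le i\le J$, let $n_i$ be the number of intervals $[a,2a]$ needed to cover $[t_i,\min\{t_{i+1},b\}]$. Then $\sum n_i\lesssim N$. Proposition \ref{bloch} and \eqref{dp} give
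\begin{equation}\label{near}
\|\Delta_j\|_{t_i,\min\{t_{i+1},b\}}\lesssim
\begin{cases}n_i2^{i-j}/i,&i\le j,\\ n_i/j,&i>j.\end{cases}
\end{equation}

\medskip
\emph{Step 4: the frequencies far above $t_j$.} We claim that for $j\ge2k$, $l\ge0$ and $j+l\le J$,
\begin{equation}\label{far}
\|\Delta_j\|_{t_{j+l},b}\lesssim2^{-l}+j^{-2/3}\log N .
\end{equation}
In this step $\|\cdot\|=\|\cdot\|_{t_{j+l},b}$, $h:=2^{-j}$, $\epsilon:=h/N$ and $\beta:=2j^{-2/3}$. Note that $\beta\gtrsim1/N$. Consider $\gamma:=e^{-\tau\phi}G_\tau(\cdot,\zeta)$ on the sector
$$
\Sigma:=\{|\xi-\epsilon|<Nh,\ |\arg(\xi-\epsilon)|<\pi/2-\beta\}.
$$
The $\epsilon/2$-neighborhood of $\Sigma$ lies in the set \eqref{sector} with index $\lceil j/2\rceil$. By convexity, $b|\nabla\phi|\lesssim N^{-4}/h$ on $\Sigma$. Also $\|\gamma_z\|\lesssim N$ there, by Proposition \ref{size} and \eqref{glue}. So \eqref{gamma} gives
$$
\|\Delta\gamma\|\lesssim N^{-3}/h,\qquad\|s+\gamma_z\|\lesssim N^{-4}\qquad\text{on }\Sigma .
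$$
Let $\nu$ be the unit vector along $\nabla\phi(\xi_{j+l})$. By Step 3, $|\nu+1|\le\beta$. Furthermore
$$
t_{j+l}\phi(\xi)\ge2^{j+l-1}\big(\nu\cdot(\xi-\xi_{j+l})\big)_+ .
$$
Hence \eqref{wall}, \eqref{glog} and \eqref{kernel} give $\|\gamma(\xi)\|\lesssim2^{-l}h+|\Real\xi|+\beta|\xi|$ on $\bar\Sigma$.

Write $\gamma=\gamma_0+\gamma_1+\gamma_2$ on $\Sigma$ as follows. The function $\gamma_0$ vanishes on $b\Sigma$. The functions $\gamma_1$ and $\gamma_2$ are harmonic, with $\gamma_1=0$ on the arc and $\gamma_2=0$ on the two sides. We estimate them on the $h/10$-neighborhood of $[h/2,h]$.

First, $\|\gamma_0\|\lesssim(Nh)^2N^{-3}/h=h/N$, so $\|\nabla\gamma_0\|\lesssim1/N$ on $[h/2,h]$ by \eqref{interior}.

Second, on the sides $\|\gamma_1(\xi)\|\lesssim2^{-l}h+\epsilon+\beta|\xi|$. As $\Sigma$ lies in a half-plane, the part of $b\Sigma$ where $|\xi|>r$ has harmonic measure $\lesssim h/r$. Thus $\|\gamma_1\|\lesssim h(2^{-l}+\beta\log N)$, and $\|\nabla\gamma_1\|\lesssim2^{-l}+\beta\log N$ on $[h/2,h]$.

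Third, $\|\gamma_2\|\lesssim Nh$ on $\Sigma$. Map $\Sigma$ onto a half-disc by $\omega:=((\xi-\epsilon)/Nh)^{\pi/(\pi-2\beta)}$ and reflect. We find that $\partial_z\gamma_2=\omega^{2\beta/\pi}\Theta(\omega)$, where $\Theta$ is holomorphic with $\|\Theta\|\lesssim1$ on $\{|\omega|<1/2\}$. The points $h$ and $h/2$ correspond to comparable values of $\omega$ in $(0,1/N)$. So the values of $\partial_z\gamma_2$ at these points differ by $O(\beta)$. This proves \eqref{far}.

\medskip
\emph{Step 5: summation.} Let $l_j:=\lceil2\log_2(j/k)\rceil\le j$. Use \eqref{near} for $i<j+l_j$, and \eqref{far} for the remaining frequencies, if there are any. For fixed $i$, at most $l_i$ indices $j$ satisfy $j<i<j+l_j$, and all of them exceed $i/2$. Therefore
$$
\sum_{j\ge2k}\|\Delta_j\|_{t_{2k},b}\lesssim\sum_{i=2k}^Jn_i\frac{1+l_i}i+\sum_{j=2k}^J\Big(\frac{k^2}{j^2}+\frac{\log N}{j^{2/3}}\Big)\lesssim\frac Nk+k+N^{1/3}\log N .
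$$
This gives \eqref{remain}.
\end{proof}

\section{Proof of the main theorem}

We may assume that $\diam\Omega\le1$ and $\|f\|_\infty\le1$. By dilation and mollification, $f$ is an $L^2$ limit of closed forms that are smooth on $\bar\Omega$ and obey the same bound. Their canonical solutions converge in $L^2$. So we may assume that $f=f_1d\bar z+f_2d\bar w$ is smooth on $\bar\Omega$. On a smoothly bounded convex domain, the canonical solution operator preserves smoothness up to the boundary \cite{BS}. Hence
$$
M:=1+\sup_\Omega|u|/\sqrt{\log(2+1/\delta)}
$$
is finite, and our task is to bound it. We also have $\|u\|_{L^2}\lesssim1$ by \cite{Ho}.

Fix a boundary point. Choose unitary coordinates $(z,w)$ centered there, $w=t+iy$, such that $\Omega\subset\{y>0\}$. All constants below are independent of the point.

\begin{pro}\label{step}
Let $T$ be large, $y_1:=T^{-1.01}$ and $y_2:=y_1^{1.02}$. Then
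$$
|u(0,iy_2)-u(0,iy_1)|\lesssim\sqrt{\log T}+MT^{-1/200}.
$$
\end{pro}

\subsection{Reduction to the model domain}

The domain $\Omega$ has interior tangent balls of a fixed radius, and these lie in $\{y>0\}$. So the outer normal at a boundary point of height $y$ is within $O(\sqrt y)$ of the outer normal at $0$. For a fixed $r_0>0$ it follows that
$$
\Omega\cap\{y<r_0\}=\{\Phi(z,t)<y<r_0\}.
$$
Here $\Phi$ is convex on $\{\Phi<r_0\}$, with bounded derivatives of every order and $|\nabla\Phi|\lesssim\sqrt\Phi$. We set $\Phi=r_0$ elsewhere, so that $\sqrt\Phi$ is Lipschitz.

Put $\phi_0:=\Phi(\cdot,0)$. Smoothness is used quantitatively through the inequality
\begin{equation}\label{LK}
\phi_0(\xi)\lesssim\big(\phi_0^\xi(0)\big)^{99/100}\qquad\text{if }\phi_0(\xi)<r_0 .
\end{equation}
To prove it, let $q(x):=\phi_0^\xi(x\xi/|\xi|)$ on $[0,|\xi|]$. Then $0\le q\le q(0)$. Since $\nabla\phi_0(0)=0$, we have $|q'(0)|\ge\phi_0(\xi)/|\xi|$. Interpolation between $q$ and its hundredth derivative gives $|q'(0)|\lesssim q(0)/|\xi|+q(0)^{99/100}$, and \eqref{LK} follows.

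Let $r:=T^{-0.85}$, $T_1:=T^{1.05}$ and $Z:=\{\phi_0\le3r\}\subset\bar B(0,1)$. Let $\phi_1$ be the supremum of the tangent affine functions of $\phi_0$ at the points of $\{\phi_0\le4r\}$. It equals $\phi_0$ on that set and is at least $4r$ elsewhere. Mollifying $\phi_1$ at a very small scale, we obtain a smooth convex function $\phi$ on $\C$ with
$$
|\nabla\phi|\le1,\qquad0\le\phi-\phi_1\le T^{-10},\qquad|\nabla\phi-\nabla\phi_0|\le T^{-10}\text{ on }Z .
$$
Let $\sigma:=C_0r^{3/2}\approx T^{-1.275}$, with $C_0$ large. Since $\sqrt\Phi$ is Lipschitz,
\begin{equation}\label{close}
|\Phi(z',t)-\phi(z)|\le\sigma/4\qquad\text{for }z\in Z,\ |z'-z|\le2r,\ |t|\le3r .
\end{equation}
Put $\Omega':=\{|w|<2r,\ y>\phi(z)+\sigma/2\}$. We have $z\in Z$ at every point of $\Omega'$ and of $\Omega\cap\{|w|<2r\}$. By \eqref{close}, if $(z,w)\in\Omega'$ and $|z'-z|\le r$, then $(z',w)\in\Omega$ and $\delta(z',w)\gtrsim\sigma$.

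We next make $u$ holomorphic in $w$. Let $u_0(z,\cdot)$ be the solid Cauchy transform of $f_2(z,\cdot)$ over $\{w:|w|<3r,\ (z,w)\in\Omega\}$. Then $|u_0|\lesssim r$. Let $\tilde u$ be the convolution of $u-u_0$ in $z$ with a radial mollifier of radius $r$. By the Cauchy--Pompeiu formula, this convolution changes $u$ by $O(r)$. So on $\Omega'$ the function $\tilde u$ is smooth and holomorphic in $w$, and
\begin{equation}\label{utilde}
|\tilde u-u|\lesssim r,\qquad|\tilde u_{\bar z}|\lesssim1,\qquad|\tilde u|\lesssim M\sqrt{\log T}.
\end{equation}

Finally we localize in $w$. Let $\chi(w)$ be a standard cutoff, supported in $|w|<r$ and equal to $1$ for $|w|\le r/2$. Put
$$
E(w):=(1-iT^{0.9}w)^{-200},\qquad\theta:=\chi\bar E .
$$
For $y\ge0$ we have $|\theta|\le1$ and $|\nabla\theta|\lesssim T^{0.9}(1+T^{0.9}|w|)^{-2}$. For $s\ge0$, let $v_s(z,t)$, $F_s(z,t)$ and $e_s(z,t)$ be the values of
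$$
\theta\tilde u,\qquad\theta\tilde u_{\bar z},\qquad-2i\theta_{\bar w}\tilde u
$$
at $w=t+i(\phi(z)+\sigma+s)$. They are smooth and compactly supported, and they vanish for $z\notin Z$. Write $\hat v(\tau)=\int v(t)e^{-i\tau t}dt$. Since $\partial_y=i\partial_t-2i\partial_{\bar w}$,
\begin{equation}\label{system}
\D_\tau\hat v_0=\hat F_0+\phi_{\bar z}\hat e_0,\qquad(\partial_s+\tau)\hat v_s=\hat e_s .
\end{equation}
For $\tau>0$, the second equation gives $\hat v_0=\int_0^\infty e^{-\tau s}(2\tau\hat v_s-\hat e_s)\,ds$.

\subsection{Estimate along the normal}

\begin{proof}[Proof of Proposition \ref{step}]
Call a quantity \emph{negligible} if it is $O(MT^{-1/200})$. Put $\sigma':=\phi(0)+\sigma$ and
$$
\psi_0(\tau):=e^{-|\tau|(y_2-\sigma')}-e^{-|\tau|(y_1-\sigma')},\qquad\psi:=\psi_0\cdot\big(\Psi(\tau/T_1)-\Psi(\tau/T)\big).
$$
The functions $\psi$, $\psi1_{\tau>0}$ and $\psi-\psi_0$ are Fourier transforms of $L^1$ functions. The first two of these have norms $O(1)$ and $O(\log T)$. The third has norm $\lesssim Ty_1+1/(T_1y_2)\lesssim T^{-0.01}$. Write $\langle m\rangle:=\frac1{2\pi}\int_0^\infty\psi m\,d\tau$. For $v\in C_0^\infty(\mathbb R)$ we then have
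\begin{equation}\label{pair}
|\langle m\hat v\rangle|\lesssim\log T\,\|m\|_{T,T_1}\|v\|_\infty .
\end{equation}

The logarithm can be dropped for holomorphic data. Let $F$ be holomorphic near $\{y\ge y_0,\ |w|\le r\}$, where $y_0\ge0$, and let $\|F\|$ be its supremum on this set. Let $F_-$ be the solid Cauchy transform of $\theta_{\bar w}F$ over $\{y>y_0\}$, and put $F_+:=\theta F-F_-$. Then
$$
|F_\pm|\lesssim\|F\|,\qquad|F_-(w)-F_-(w')|\lesssim\|F\|\,(T^{0.9}|w-w'|)^{1/2}.
$$
The functions $F_+$ and $F_-$ lie in the Hardy spaces $H^2$ of $\{y>y_0\}$ and $\{y<y_0\}$ respectively. So $\hat F_+=1_{\tau>0}\widehat{\theta F}$ on the line $y=y_0$, and
\begin{equation}\label{pair2}
|\langle m\,\widehat{\theta F}\rangle|\lesssim\|m\|_{T,T_1}\|F\| .
\end{equation}
Take in particular $F=\tilde u(0,\cdot)$ and $y_0=\sigma'$. Then $\frac1{2\pi}\int\psi_0\hat F_+=F_+(iy_2)-F_+(iy_1)$. By \eqref{utilde} and the bounds above, $u(0,iy_2)-u(0,iy_1)$ differs negligibly from $\langle\hat v_0(0,\cdot)\rangle$.

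Let $S=S_\tau(0,\xi)$ and $K=K_\tau(0,\xi)$ be the kernels for $\phi$ on $B(0,10)$. By \eqref{repro} and \eqref{system},
\begin{align*}
\langle\hat v_0(0,\cdot)\rangle&=\int_Z\langle S\hat F_0\rangle+\int_Z\phi_{\bar z}\langle S\hat e_0\rangle-\int_Z\int_0^\infty\langle Ke^{-\tau s}\hat e_s\rangle\,ds+\int_Z\int_0^\infty\langle2\tau Ke^{-\tau s}\hat v_s\rangle\,ds\\
&=:I_1+I_2-I_3+I_4 .
\end{align*}
Theorem \ref{mult} and \eqref{pair2} give $|I_1|\lesssim\sqrt{\log T}$. We show that the other three terms are negligible.

For $\xi\in Z$ with $|\xi|\ge1/T$, Proposition \ref{size}, \eqref{glue} and \eqref{LK} give
$$
\|S\|_{T,T_1}\lesssim\frac{\log^2T}{|\xi|(1+T\phi^\xi(0))}\lesssim\frac{T^{1/99}\log^2T}{|\xi|(1+T\phi_0(\xi))} .
$$
The integral of $1/|\xi|$ over the part of a convex curve where $1/T\le|\xi|\le1$ is $O(\log T)$. The integral of $\|S\|_{T,T_1}$ over $B(0,1/T)$ is $O(T^{-1}\log^2T)$. So the coarea formula for $\phi_0$ yields
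$$
\int_Z|\nabla\phi|\,\|S\|_{T,T_1}\lesssim T^{-0.98}.
$$
Since $|e_s|\lesssim MT^{0.9}\sqrt{\log T}$, the term $I_2$ is negligible by \eqref{pair}.

For $T\le a\le T_1$ and $\xi\in Z$ we have $\|K\|_a\lesssim(|\xi|+T^{-2})^{-2}\log T$. This is Proposition \ref{size} for $|\xi|\ge T^{-2}$, and it follows from the maximum principle for smaller $\xi$. Hence $\int_Z\|K\|_{T,T_1}\lesssim\log^3T$. As $\|e^{-\tau s}\|_{T,T_1}\le e^{-Ts}$, the term $I_3$ is negligible.

For $I_4$ we use that $u$ is canonical. Regard $s=y-\phi(\xi)-\sigma$ as a function of $(\xi,w)$. Then
$$
I_4=\int_{\{s>0\}}\theta\tilde u\bar H,\qquad H(\xi,w):=\frac1\pi\int_0^\infty\psi(\tau)\,\tau e^{i\tau w}e^{\tau(\phi(\xi)+\sigma)}\overline{K_\tau(0,\xi)}\,d\tau,
$$
and $H$ is holomorphic on $B(0,10)\times\C$. Since $T_1\sigma\le1$, for $\xi\in Z$ and $s\ge-2\sigma$ we have
$$
|H|\lesssim T^7,\qquad\int_{\mathbb R}|H|\,dt\lesssim T_1e^{-Ts}\log T\,\|K\|_{T,T_1}.
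$$
Replacing $\tilde u$ by $u$ in $I_4$ therefore costs $O(rT^{0.05}\log^4T)$. Next replace the region $\{s>0\}$ by $\Omega$. By \eqref{close}, on the support of $\theta$ this adds a subset of $\{-2\sigma\le s\le0\}$. The part of that subset where $\delta\ge T^{-20}$ contributes $O(M\sigma T_1\log^5T)$, and the rest contributes $O(MT^{-10})$. Both are negligible. We are left with $\int_\Omega u\,\overline{\chi EH}$.

On $\Omega$ we have $|\bar\partial(\chi EH)|\lesssim T\cdot T^{-10}\cdot T^7=T^{-2}$. By H\"ormander's theorem, $\chi EH$ is within $O(T^{-2})$ of $A^2(\Omega)$ in $L^2(\Omega)$. As $u\perp A^2(\Omega)$ and $\|u\|_{L^2}\lesssim1$, the remaining integral is $O(T^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y_*>0$ be small. The $L^2$ bound and the Bochner--Martinelli formula give $|u|\le C(y_*)$ where $\delta\ge y_*^{1.02}$. At any other point, take coordinates centered at the nearest boundary point, so that the point is $(0,i\delta)$. Starting from $y=\delta$, replace $y$ by $y^{1/1.02}$ repeatedly until it falls in $[y_*^{1.02},y_*]$. Apply Proposition \ref{step} at each step. The square roots of the logarithms form a geometric sequence, so
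$$
|u(0,i\delta)|\le C\sqrt{\log(1/\delta)}+CMy_*^{1/300}+C(y_*).
$$
For $y_*$ small, depending only on $\Omega$, this gives $M\le C+M/2$. Hence $M\lesssim1$.
\end{proof}

Since $\delta^{-1/2}$ is integrable, we obtain the following consequences for the canonical solution and for the Bergman projection $\mathbf P$.

\begin{cor}
Let $\Omega$ be as in Theorem \ref{main}. There are $c,C>0$ such that $\int_\Omega e^{c|u|^2}\le C$ whenever $\|f\|_\infty\le1$. Moreover, if $v$ and $\bar\partial v$ are bounded, then
$$
|\mathbf Pv|\le\|v\|_\infty+C\|\bar\partial v\|_\infty\sqrt{\log(2+1/\delta)} .
$$
\end{cor}

\section{Failure of uniform estimates}

\subsection{Construction of the domain}

For small $\beta>0$ consider the convex lens
$$
\Lambda_\beta:=\Big\{\xi:\Big|\arg\frac{1-\xi}{1+\xi}\Big|<\frac\pi{2(1+\beta)}\Big\}.
$$
It is the intersection of two discs whose boundaries pass through $\pm1$ and whose centers are $O(\beta)$. Its Minkowski functional $\mu$ therefore satisfies $\mu(1)=1$ and
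\begin{equation}\label{rot}
|\log\mu(e^{i\vartheta}\xi)-\log\mu(\xi)|\lesssim\beta|\vartheta| .
\end{equation}
Its classical Green's function with pole $0$ is $\mathcal G=\frac1{2\pi}\log\big|\frac{1+\omega}{1-\omega}\big|$, where $\omega=\big(\frac{1-\xi}{1+\xi}\big)^{1+\beta}$. Near $\xi=1$,
\begin{equation}\label{lens}
-4\,\partial_\xi\mathcal G=\frac{1+\beta}\pi\Big(\frac{1-\xi}2\Big)^\beta\big(1+O(|1-\xi|)\big).
\end{equation}

Fix a large absolute constant $C_1$, and then a large perfect square $A$. Implied constants will not depend on $A$. Let $1\ge\rho_1>\rho_2>\dots$ be any sequence of positive numbers. Choose even integers $N_1<N_2<\cdots$, each $N_l$ being sufficiently large in terms of $A$, of $\rho_1,\dots,\rho_{l+1}$ and of $N_1,\dots,N_{l-1}$.

Stage $l$ consists of the integers $k$ with $N_l\le k<2N_l$. For such $k$ put $\beta:=N_l^{-1/2}$ and
$$
h_k:=e^{-C_1\beta k},\qquad\epsilon_k:=\beta h_k,\qquad q_k:=\rho_l\exp\big((1+i(-1)^k)h_k\big),\qquad D_k:=q_k\Lambda_\beta .
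$$
The corner $q_k$ of $D_k$ zigzags toward $\rho_l$. Note that
\begin{equation}\label{hk}
e^{-2C_1\sqrt{N_l}}\le h_k\le e^{-C_1\sqrt{N_l}},\qquad h_k^\beta\ge e^{-2C_1}.
\end{equation}
Let $\mu_k$ be the Minkowski functional of $D_k$. By \eqref{rot}, $\log(\mu_{k+1}/\mu_k)=h_k-h_{k+1}+O(\beta h_k)$ within a stage. We choose $C_1$ so large that
\begin{equation}\label{nest}
\epsilon_k\le\log(\mu_{k+1}/\mu_k)\lesssim\epsilon_k .
\end{equation}
Thus the lenses decrease within each stage. They also decrease from one stage to the next, because those of stage $l$ are close to $B(0,\rho_l)$.

Let $\Theta_k$ be the convolution of $(\mu_k-1)_+/\epsilon_k$ with a radial mollifier of radius $\rho_l\epsilon_k/A$. It is convex, and $\Theta_k\ge(\mu_k-1)_+/\epsilon_k$. Fix a smooth radial convex function $\Xi$ on $\C$ whose derivatives of positive order are bounded, which vanishes for $|z|\le2$ and has positive definite Hessian for $|z|>2$. Define
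$$
\phi(z):=\sum_l\Big(A^{-N_l}\Xi(z/\rho_l)+\sum_{k=N_l}^{2N_l-1}A^{-k}\Theta_k(z)\Big),\qquad\Omega:=\{|w|^2+\phi(z)<1\}.
$$
By \eqref{hk}, the series converges in $C^m$ on compact sets for every $m$. So $\phi$ is smooth and convex, $\phi(0)=0$, and $\phi\to\infty$ at infinity. Hence $\Omega$ is a bounded convex domain with $C^\infty$ boundary. If $\rho_l\to0$, it is strongly convex off the circle $\{z=0,\ |w|=1\}$.

\subsection{The canonical solution at a single frequency}

Fix a radial function $F\in C_0^\infty(B(0,1/4))$ with $F\ge0$ and $\int F=1$. Let $k$ be in stage $l$, let $n_k:=A^{k+1/2}$, and let $n_k\le n<2n_k$. By rotation invariance in $w$, the canonical solution on $\Omega$ for the datum $w^nF(z/\rho_l)d\bar z$ is $\rho_lw^nu_n(z)$. Here $u_n$ is the solution of $\partial_{\bar z}u_n=\rho_l^{-1}F(z/\rho_l)$ of least norm in $L^2(\{\phi<1\},e^{-2\varphi})$, and
$$
\varphi:=-\tfrac{n+1}2\log(1-\phi).
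$$

\begin{lem}\label{single}
If $A$ is large enough, then $|u_n|\lesssim e^\varphi$ and $(-1)^k\Imag u_n(\rho_l)\gtrsim N_l^{-1/2}$.
\end{lem}

\begin{proof}
After a dilation of $z$ we may assume that $\rho_l=1$. As $s\uparrow1$, the minimal solutions on $D=\{\phi<s\}$ converge to $u_n$ weakly on compact sets, since any weak limit is a solution of no larger norm. They differ from $u_n$ by holomorphic functions, so they converge locally uniformly. It thus suffices to work on such a $D$. We extend $\varphi$ from $\bar D$ to $\C$ as a smooth convex increasing function of $\phi$, so that $\varphi\ge\sqrt A\,\Theta_k/2$ everywhere.

Apply Section 2 with the weight $\varphi$ and $\tau=1$. We have $u_n=-e^{2\varphi}\gamma_z$, where $\gamma:=e^{-\varphi}\int G(\cdot,\eta)(e^{-\varphi}F)(\eta)$, and
\begin{equation}\label{eq}
\Delta\gamma=-4e^{-2\varphi}F-8\varphi_{\bar z}\gamma_z .
\end{equation}

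We first describe $\varphi$ on $D_k$. The terms $\Theta_{k'}$ with $k'<k$ vanish there, and so do the $\Xi$-terms of the stages up to $l$. The later stages contribute less than $A^{-N_l}$ to $\varphi$ and to $|\nabla\varphi|$. By \eqref{nest}, the other terms are supported in layers along $bD_k$, and their contributions to $|\nabla\varphi|$ are as follows:
\begin{equation}\label{layers}
\begin{array}{lll}
\Theta_k:&O(\sqrt A/\epsilon_k)&\text{in a layer of width }O(\epsilon_k/A),\\[2pt]
\Theta_{k+m},\ m\ge1:&O(\sqrt A\,(2/A)^m/\epsilon_k)&\text{in a layer of width }O(m\epsilon_k).
\end{array}
\end{equation}
In particular $\varphi\le1$ on $\bar D_k$.

On $B(0,1/2)$ we have $\varphi\le A^{-N_l}$, while $\varphi$ is large on $|z|=2$. Hence $d\lesssim1$ on the support of $F$. The hypothesis of Proposition \ref{size} holds on any given compact subset of $\{\phi<1\}$ once $s$ is close to $1$, because $\varphi|_{bD}\to\infty$. That proposition gives $|u_n|\lesssim e^\varphi$, and so $|\gamma_z|\lesssim1$ on $D_k$.

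Let $\gamma_0$ solve $\Delta\gamma_0=-4F$ on $D_k$ with zero boundary values. Off the support of $F$ we have $\gamma_0=4\mathcal G(\cdot/q_k)$. We claim that
\begin{equation}\label{hard}
|\gamma-\gamma_0|\lesssim\epsilon_k/\sqrt A\quad\text{on }D_k .
\end{equation}
We have $|\gamma|\lesssim\int g(\cdot,\eta)F(\eta)$. The right side is bounded by \eqref{glog}, and it is a subsolution off the support of $F$. At each point of $bD_k$ we have $\varphi\ge\sqrt A\,x_+/4\epsilon_k$ on $\C$, where $x$ is the signed distance to a supporting line at that point. So \eqref{wall} gives \eqref{hard} on $bD_k$. Next, in a convex domain the Green potential of a boundary layer of width $t$ is at most $t^2/2$. Indeed, the distance $\delta$ to the boundary is concave, so $t\delta_t-\delta_t^2/2$ with $\delta_t=\min\{\delta,t\}$ is a barrier. Now \eqref{eq}, \eqref{layers} and the maximum principle give \eqref{hard}.

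By \eqref{rot}, $\mu_k(1)\le1-h_k/2$. So the disc $B(1,h_k/10)$ lies in $D_k$ at a distance $\gtrsim h_k$ from $bD_k$. It meets only those layers in \eqref{layers} with $m\gtrsim1/\beta$. As $N_l$ is large, $h_k|\Delta\gamma|\lesssim\beta/\sqrt A$ on this disc. By \eqref{interior} and \eqref{hard},
$$
|\partial_z(\gamma-\gamma_0)(1)|\lesssim\beta/\sqrt A .
$$
Only the later stages contribute to $\varphi(1)$. Since $1-1/q_k=(1+i(-1)^k)h_k+O(h_k^2)$, formula \eqref{lens} gives
$$
u_n(1)=\frac{1+\beta}\pi\Big(\frac{h_k}{\sqrt2}\Big)^\beta e^{i(-1)^k\pi\beta/4}+O(\beta/\sqrt A).
$$
The lemma follows from \eqref{hk}.
\end{proof}

\subsection{Summation over the frequencies}

\begin{proof}[Proof of Theorem \ref{counter}]
Let
$$
Q_k(w):=\frac1{n_k}\sum_{n=n_k}^{2n_k-1}w^n,\qquad H_l:=\sum_{k=N_l}^{2N_l-1}(-1)^kQ_k,\qquad f:=\sum_l\rho_lH_l(w)F(z/\rho_l)\,d\bar z .
$$
For $|w|\le1$ we have $|Q_k-1|\le2n_k|1-w|$ and $|Q_k|\le\min\{1,2/(n_k|1-w|)\}$. Grouping the terms of $H_l$ in consecutive pairs, we get
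$$
\sum_l|H_l|\lesssim\sum_k\min\Big\{1,\ n_{k+1}|1-w|,\ \frac1{n_k|1-w|}\Big\}\lesssim1 .
$$
So $f$ is bounded. Moreover $f=\bar\partial v$ for the bounded function $v:=\sum_l\rho_l^2H_l(w)\,\mathcal CF(z/\rho_l)$, where $\mathcal CF$ is the solid Cauchy transform of $F$. If $\rho_l\to0$, both series converge uniformly on $\bar\Omega$.

The series for $f$ converges in $L^2$, so its canonical solution is
$$
u=\sum_l\rho_l^2\sum_{k=N_l}^{2N_l-1}\frac{(-1)^k}{n_k}\sum_{n=n_k}^{2n_k-1}w^nu_n(z).
$$
This series converges locally uniformly, since by Lemma \ref{single}
\begin{equation}\label{term}
|w^nu_n|\lesssim(1-\phi)^{-1/2}\big(|w|^2/(1-\phi)\big)^{n/2}.
\end{equation}

Let $p_l:=(\rho_l,1-A^{-3N_l})$. Only the later stages contribute to $\phi(\rho_l)$, so $\phi(\rho_l)\le A^{-4N_l}$. Thus $p_l\in\Omega$, $\delta(p_l)\to0$, and $\log(1/\delta(p_l))\le4N_l\log A$ for large $l$. At $p_l$, the factors $w^n$ of stage $l$ lie in $[1/2,1]$. By Lemma \ref{single}, this stage contributes $\gtrsim\rho_l^2\sqrt{N_l}$ to $\Imag u(p_l)$. By \eqref{term}, the earlier stages contribute $O(N_1+\dots+N_{l-1})$ and the later stages $O(1)$. By the choice of $N_l$,
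$$
|u(p_l)|\gtrsim\rho_l^2\sqrt{N_l}.
$$
Part (i) follows on taking $\rho_l$ decreasing to $1/2$. Part (ii) follows on taking $\rho_l=1/l$ and $N_l\ge l^6$.
\end{proof}

\bigskip
\noindent{\LARGE\bf Appendices}
\appendix

\section{Pointwise estimates for Green's function}\label{AppA}

All our barriers come from one observation. Suppose that $e=\varphi-\ell-\lambda x_+\ge0$, and complete $x$ to Euclidean coordinates $(x,y)$. Let $dy$ denote length on the line $x=0$, so that $\Delta e=V-\lambda\,dy$. If $c>0$, $q\ge0$ and $\Delta q\le c\lambda\,dy-\mu$, then
\begin{equation}\label{barrier}
(-\Delta+V)\big(c(1+e)+q\big)\ge\mu .
\end{equation}

\begin{proof}[Proof of Lemma \ref{green}]
a) Estimate \eqref{wall} is trivial if $|x(\xi)|\ge R/4$. Otherwise, put the origin at the projection of $\xi$ onto the line, and let $r:=R/2$. The function $q:=2|x|/r+(y^2-x^2)/r^2$ is nonnegative on $B(0,r)$ and at least $1$ on its boundary, and $\Delta q=4\,dy/r$. By \eqref{barrier} and the maximum principle,
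$$
v\le\Big(\frac{4(1+e)}{\lambda r}+q\Big)\sup_{B(\xi,R)}v\quad\text{on }B(0,r).
$$
This gives \eqref{wall}.

Let $d=d(\xi)<\infty$, and let $\xi+d\nu$ be a point of $bB(\xi,d)$ where $\varphi^\xi=1$. There $\nabla\varphi^\xi$ is a multiple of $\nu$ of length at least $1/d$. Hence
\begin{equation}\label{kink}
\varphi^\xi\ge x_+/d,\qquad x:=\nu\cdot(\,\cdot-\xi)-d .
\end{equation}
If $R\ge2d$, apply \eqref{wall} with this $x$ and radius $R/2$ at each point of $B(\xi,d)$. This gives \eqref{cauchy}, which is trivial for $R<2d$.

\medskip
b) For $b>0$ with $b\ge|x(\eta)|$, let
$$
q(\xi):=\frac1{2\pi}\log\frac{\big||x(\xi)|+b+i(y(\xi)-y(\eta))\big|}{|\xi-\eta|}.
$$
Then $q\ge0$ and $\Delta q\le dy/(\pi b)-\delta_\eta$, where $\delta_\eta$ is the unit mass at $\eta$. By \eqref{barrier},
\begin{equation}\label{explicit}
g(\xi,\eta)\le\frac{1+e(\xi)}{\pi\lambda b}+q(\xi).
\end{equation}
Use \eqref{kink} at $\eta$ and take $b=d(\eta)$. We get $g\lesssim1+\log(d(\eta)/|\xi-\eta|)$ on $\bar B(\eta,d(\eta))$, and $g\lesssim1$ outside this disc by the maximum principle. Also $g\le\frac1{2\pi}\log(\diam D/|\xi-\eta|)$ on $D\times D$. This proves \eqref{glog}.

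For \eqref{gdecay}, scale so that $|\xi-\eta|=1$, and let $\lambda:=|\nabla\varphi^\eta(\xi)|>0$. Let $\ell$ and $\ell+\lambda x$ be the tangent affine functions of $\varphi$ at $\eta$ and at $\xi$. Then $e\ge0$, $e(\xi)=e(\eta)=0$ and $x(\eta)\le0\le x(\xi)$. Apply \eqref{explicit} at the point $\eta$ with a pole $\xi'$, first with $b=x(\xi')$, which makes $q(\eta)=0$, and then with $b=2$. By the symmetry of $g$,
$$
g(\xi',\eta)\le\frac1{\pi\lambda x(\xi')}\quad\text{if }x(\xi')>0,\qquad g(\cdot,\eta)\lesssim1+\frac1\lambda\quad\text{on }B(\xi,3/4).
$$
So we may assume that $\lambda\ge1$ and $x(\xi)\le1/10$. Put the origin at the projection of $\xi$ onto the line, and let $B^+:=B(0,1/4)\cap\{x>0\}$. By \eqref{wall}, $g(\cdot,\eta)\le C(1+e)/\lambda$ on the diameter of $B^+$. Let $q$ now be the Poisson integral on $B^+$ of the function equal to $1/(\pi\lambda x)$ on the arc and to $0$ on the diameter. The harmonic measure at $\xi$ has density $O(x)$ on the arc, so $q(\xi)\lesssim1/\lambda$. By \eqref{barrier}, $g(\cdot,\eta)\le C(1+e)/\lambda+q$ on $B^+$. Evaluating at $\xi$ gives $g(\xi,\eta)\lesssim1/\lambda$. The second inequality in \eqref{gdecay} holds by convexity.
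\end{proof}

\begin{proof}[Proof of Lemma \ref{corner}]
Write $\beta=\beta(p,\rho)$. Let $\nu_1,\nu_2$ be the unit directions of two gradients that realize this angle. Since $\varphi\ge0$,
$$
\varphi(\xi)\ge\nu_i\cdot(\xi-p)/\rho-1,\qquad i=1,2 .
$$
In particular $d(\zeta)\le3$, and so $g(\cdot,\zeta)\lesssim1$ on $\bar B(p,1/4)$. By \eqref{gdecay}, $g(\cdot,\zeta)\le C\sqrt\rho$ outside the set $\{\nu_i\cdot(\xi-p)<\sqrt\rho,\ i=1,2\}$. Thus the subharmonic function $v:=(g(\cdot,\zeta)-C\sqrt\rho)_+$ vanishes outside this set.

Put $r:=\rho^{1/4}$. For $s\ge r$, the set meets the circle $|\xi-p|=s$ in angular measure at most $\vartheta(s):=\pi-\beta+C\sqrt\rho/s$. Note that $\pi/\vartheta\ge2-\vartheta/\pi$. The Carleman--Tsuji inequality \cite[Chapter III]{Ts} gives
$$
\sup_{B(p,r)}v\lesssim\exp\Big(-\pi\int_{2r}^{1/8}\frac{ds}{s\,\vartheta(s)}\Big)\sup_{B(p,1/4)}v\lesssim r^{1+\beta/\pi}.
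$$
Since $\sqrt\rho=r^2$, the same bound holds for $g(\cdot,\zeta)$. Now apply \eqref{cauchy} on $B(\xi,r/2)$.
\end{proof}

\section{An integral estimate for Green's function}\label{AppB}

\begin{proof}[Proof of Lemma \ref{integral}]
Write $B_r=B(\xi_0,r)$ and $\Gamma:=v/d$. By \eqref{cauchy}, $\Gamma\lesssim P/r$ on $B_r$. Let $\chi\in C_0^\infty(B_{4r})$ be a standard cutoff equal to $1$ on $B_{2r}$. Then $\int\chi Vv=\int v\Delta\chi\lesssim Q$, and therefore
\begin{equation}\label{flux}
\int_{B_{2r}}\varphi Vv\le\int v\,\Delta(\chi\varphi)=\int v\big(\chi V+2\nabla\chi\cdot\nabla\varphi+\varphi\Delta\chi\big)\lesssim Q .
\end{equation}
Let $C_2$ be a large absolute constant, and put
$$
X:=\{\xi\in B_r:\ C_2d\le r,\ \ C_2d\,|\nabla\varphi|\le\varphi/2\}.
$$
We use the coarea formula. Almost every level set $\{\varphi=t\}$ is empty or a convex curve, so its length in a disc is at most the circumference of that disc.

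On $B_r\setminus X$, the hypothesis gives $\Gamma\lesssim Q/(r\varphi)$. This part of the integral is therefore
$$
\lesssim r\int_0^\infty\min\Big\{\frac Pr,\frac Q{rt}\Big\}^2dt\lesssim\frac{PQ}r .
$$

Now let $\xi\in X$ with $\varphi(\xi)=t$, and let $d=d(\xi)$. Then $B(\xi,C_2d)\subset B_{2r}\cap\{\varphi\ge t/2\}$. Let $m(s)$ be the mean of $v$ over $bB(\xi,s)$. By \eqref{cauchy} and subharmonicity,
$$
m(d)\lesssim C_2^{-1}\sup_{B(\xi,C_2d/2)}v\le3C_2^{-1}m(C_2d).
$$
So $m(d)\le m(C_2d)/2$ if $C_2$ is large. Jensen's formula then gives
$$
v(\xi)\le m(d)\le m(C_2d)-m(d)\lesssim\mu_t\big(B(\xi,C_2d)\big),
$$
where $\mu_t$ is the measure $Vv$ restricted to $B_{2r}\cap\{\varphi\ge t/2\}$.

Thus every point of $X\cap\{\varphi=t\}$ at which $\Gamma>\lambda$ is the center of a disc whose $\mu_t$-measure is $\gtrsim\lambda$ times its radius. By Vitali's covering lemma, the set of these points has length $\lesssim\|\mu_t\|/\lambda$. Since $\Gamma\lesssim P/r$, the integral of $\Gamma^2$ over $X\cap\{\varphi=t\}$ is $\lesssim\|\mu_t\|P/r$. Finally,
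$$
\int_0^\infty\|\mu_t\|\,dt=2\int_{B_{2r}}\varphi Vv\lesssim Q
$$
by \eqref{flux}, which completes the proof.
\end{proof}

\end{document}
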